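\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\dist}{\mathrm{dist}}

\title{Short proofs of lower bounds on collective additive spanners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Spanning trees $T_1,\dots,T_d$ of a graph \emph{collectively
  $c$-span} it if every distance is preserved, up to an additive error
  $c$, by at least one of them. The ``Master'' Theorem of Corneil,
  Dragan, K\"ohler and Xiang turns a gadget that defeats any $d$
  shortest path trees into a graph that defeats any $d$ spanning trees.
  We prove this theorem by one short induction. The proof needs a tree
  of gadgets of depth only $(c+1)d+1$, where the original one needs
  depth at least $d!\,c^{d-1}$. We also give short proofs of the other
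  lower bounds of their paper, several in a stronger form:
  \begin{itemize}
  \item[-] $\Omega(\log n)$ trees are needed to $1$-span some unit
    interval graphs and, for each fixed $c$, to $c$-span some weakly
    chordal outerplanar graphs;
  \item[-] No fixed number of trees can $c$-span all chordal graphs,
    whatever the constant $c$, or $2$-span all strongly chordal graphs;
  \item[-] For all $k\ge2$ and $c\ge0$, some $k$-tree has no additive
    $c$-spanner of treewidth below $k$.
  \end{itemize}
  The logarithmic bounds match known upper bounds. The case $c>3$ for
  chordal graphs was posed as an open problem.
\end{abstract}

\section{Introduction}\label{intro}

Let $T$ be a connected spanning subgraph of a graph $G$. The
\emph{surplus} of two vertices $u,v$ in $T$ is
\[
  s_T(u,v)=\dist_T(u,v)-\dist_G(u,v)\ \ge\ 0 .
\]
If no surplus exceeds $c$, then $T$ is an \emph{additive $c$-spanner}
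of $G$. Spanning trees $T_1,\dots,T_d$ \emph{collectively $c$-span} $G$
if each pair of vertices has surplus at most $c$ in one of them. Such
systems of trees were introduced by Dragan, Yan and Lomonosov~\cite{DYL}
with a view to compact routing.

A single tree cannot $c$-span every chordal graph, for any constant
$c$; see Kratsch et al.~\cite{KLM}. With $O(\log n)$ trees, on the
other hand, one can $2$-span chordal graphs~\cite{DYL} and weakly
chordal graphs~\cite{DY}, $1$-span interval graphs~\cite{CDKY}, and
$0$-span outerplanar graphs~\cite{DY,GKR}.

Corneil, Dragan, K\"ohler and Xiang~\cite{CDKX} showed that in these
cases the number of trees cannot be bounded by a constant. Their main
result is a ``Master'' Theorem about trees of gadgets. Its proof, the
only one we know of, is an induction on the number of trees that fail
to preserve root--terminal distances. In each step these trees are made
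useless one after the other, and the induction hypothesis is invoked
anew for each unit of surplus. This gives the depth bound $C_d$, where
$C_1=\lceil (c+2)/2\rceil$ and $C_k=kc\,C_{k-1}+1$.

\subsection{Results of this paper}\label{results}

Our main purpose is the new proof of the ``Master'' Theorem in
Section~\ref{master}, which can be read directly after
Fact~\ref{cut}. We keep from~\cite{CDKX} the construction and the idea
that surplus accumulates along it. What is new is that all trees are
treated at once. We add up their surpluses from the root, each capped
at $c+1$, and show that every level of gadgets raises this one number.

Sections~\ref{weak} and~\ref{strong} apply the theorem.
Sections~\ref{unit} and~\ref{tw} treat the two lower bounds
of~\cite{CDKX} that do not depend on it. Table~\ref{summary} compares
the bounds on collective tree spanners. No result of~\cite{CDKX} is used
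in our proofs; ideas taken from there are credited where they occur.

\begin{table}[ht]
  \small\centering
  \begin{tabular}{l c c c c}
    \hline\hline
    Graph class & Surplus & L.b.\ in \cite{CDKX} & L.b.\ here & Upper bound\\
    \hline\hline
    Unit interval & $1$ & $\Omega(\sqrt[3]{\log n})$ & $\Omega(\log n)$
      & $O(\log n)$ \cite{CDKY}\\
    Outerplanar & $c\ge0$ & unbounded & $\Omega(\log n)$
      & $O(\log n)$ \cite{DY,GKR}\\
    Weakly chordal & $c\ge2$ & unbounded & $\Omega(\log n)$
      & $O(\log n)$ \cite{DY}\\
    Chordal & $2,3$ & unbounded & unbounded & $O(\log n)$ \cite{DYL}\\
            & $c>3$ & open & unbounded & $O(\log n)$ \cite{DYL}\\
    Strongly chordal & $2$ & unbounded & unbounded & $O(\log n)$ \cite{DYL}\\
    \hline\hline
  \end{tabular}
  \caption{Number of trees needed in the worst case, for fixed $c$.}
  \label{summary}
\end{table}

\subsection{Notation and definitions}\label{def}

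Graphs are finite and simple, and $c\ge0$ and $d\ge1$ are integers. The
trees in a list $T_1,\dots,T_d$ need not be distinct, and we write $s_i$
for $s_{T_i}$. A \emph{BFS tree} with root $r$ is a spanning tree $T$
with $s_T(r,v)=0$ for all $v$. It arises by letting each $v\ne r$ choose
as its parent a neighbor that is closer to $r$.

A graph is \emph{chordal} if all its induced cycles are triangles. It is
\emph{strongly chordal} if, in addition, every even cycle of length at
least $6$ has a chord whose ends are an odd distance apart on the cycle.
It is \emph{weakly chordal} if neither it nor its complement has an
induced cycle of length at least $5$. A \emph{$k$-tree} is built from
$K_{k+1}$ by repeatedly joining a new vertex to a $k$-clique; it has
treewidth $k$.

The following is immediate from the definition of surplus.

\begin{fact}\label{cut}
  Let $T$ be a spanning tree of $G$.
  \begin{itemize}
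  \item[(a)] If every $u,v$-path of $G$ contains $w$, then
    $s_T(u,v)=s_T(u,w)+s_T(w,v)$.
  \item[(b)] If a subgraph $G'$ contains every path of $G$ that has both
    ends in $G'$, then $T$ restricts to a spanning tree of $G'$, with
    the same surpluses.
  \end{itemize}
\end{fact}

\section{Unit Interval Graphs}\label{unit}

We use the chain of gadgets and the pigeonhole argument of~\cite{CDKX},
but record only three small numbers for each gadget and tree.

\begin{theorem}
  For every $d$ there is a unit interval graph on $(2\cdot6^d+1)(d+2)+1$
  vertices that no $d$ trees collectively $1$-span. Thus
  $\Omega(\log n)$ trees are needed.
\end{theorem}

\begin{proof}
  Let $m=2\cdot6^d+1$. Take vertices $x_0,\dots,x_m$ and disjoint
  $(d+1)$-cliques $Q_1,\dots,Q_m$, and join all of $Q_g$ to $x_{g-1}$
  and $x_g$. The intervals $[2g,2g+1]$ for $x_g$ and $[2g-1,2g]$ for the
  vertices of $Q_g$ represent this graph.

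  Fix $d$ spanning trees. In each of them $x_{g-1}$ and $x_g$ have at
  most one common neighbor, so some $v_g\in Q_g$ is their common
  neighbor in none. In each tree, the smallest subtree containing
  $x_{g-1},v_g,x_g$ then has at least three edges. The three pairwise
  tree distances therefore sum to at least $6$, against $4$ in the
  graph. Hence, for each $g$ and each tree $T_i$, we can choose one of
  the six triples $(\alpha,\beta,\gamma)$ of nonnegative integers with
  sum $2$ so that
  \[
    s_i(v_g,x_g)\ge\alpha,\qquad s_i(x_{g-1},x_g)\ge\beta,\qquad
    s_i(x_{g-1},v_g)\ge\gamma .
  \]
  Some three indices $f<g<h$ have the same list of $d$ triples. By
  Fact~\ref{cut}(a), $s_i(v_f,v_h)\ge\alpha+\beta+\gamma=2$ for every
  $i$.
\end{proof}

\section{The ``Master'' Theorem}\label{master}

We first recall the setting of~\cite{CDKX}. A \emph{gadget} is a
connected graph $G$ with a \emph{root} $r$ and at least two other
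vertices designated as \emph{terminals}. A spanning tree $T$ of $G$ is
\emph{fast connecting (FC)} if $s_T(r,t)=0$ for every terminal $t$. For
a given $c$, the gadget is a \emph{$d$-gadget} if for any $d$ FC trees
there are two terminals whose surplus exceeds $c$ in all $d$ trees. The
two terminals may depend on the trees. An \emph{$\infty$-gadget} is a
$d$-gadget for every $d$.

The \emph{tree of gadgets} $H_h$ of depth $h$ is defined recursively.
The graph $H_0$ is a single root vertex. For $h\ge1$, take a copy of
$G$, the \emph{top gadget}, and identify each terminal $t$ with the root
of its own copy $H^t$ of $H_{h-1}$. The root $r$ of the top gadget is
the root of $H_h$.

\begin{theorem}[The ``Master'' Theorem]\label{main}
  If $G$ is a $d$-gadget for $c$ and $h>(c+1)d$, then no $d$ spanning
  trees collectively $c$-span $H_h$.
\end{theorem}

We begin by seeing what the hypothesis says about trees that need not
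be FC.

\begin{lemma}\label{pair}
  For any spanning trees $T_1,\dots,T_d$ of a $d$-gadget $G$ there are
  distinct terminals $t,t'$ such that, for every $i$,
  \[
    s_i(t,t')>c\qquad\text{or}\qquad s_i(r,t)\ge1\qquad\text{or}\qquad
    s_i(r,t')\ge1 .
  \]
\end{lemma}

\begin{proof}
  The paths of $T_i$ that start at $r$ and are shortest paths of $G$
  form a subtree $S_i$. Extend $S_i$ to a BFS tree $T_i'$ by giving each
  vertex outside $S_i$ a parent closer to $r$. The trees
  $T_1',\dots,T_d'$ are FC, so some terminals $t,t'$ have surplus more
  than $c$ in all of them. If $s_i(r,t)=s_i(r,t')=0$, then $t$ and $t'$
  lie in $S_i$. They are then joined by the same path in $T_i$ and in
  $T_i'$, so $s_i(t,t')>c$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
  Suppose that $T_1,\dots,T_d$ collectively $c$-span $H_h$, and put
  \[
    W(x,y)=\sum_{i=1}^{d}\min\{s_i(x,y),\,c+1\}.
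  \]
  We show by induction on $h$ that $W(r,u)\ge h$ for some vertex $u$.
  Since $W\le(c+1)d$, this proves the theorem. For $h=0$ take $u=r$.

  Let $h\ge1$. By Fact~\ref{cut}(b), the trees restrict to spanning
  trees of the top gadget and of each $H^t$, and they collectively
  $c$-span each $H^t$. Take terminals $t,t'$ of the top gadget as in
  Lemma~\ref{pair}. By induction there are $u\in H^t$ and $u'\in H^{t'}$
  with $W(t,u)\ge h-1$ and $W(t',u')\ge h-1$. Some tree $T_i$ serves the
  pair $u,u'$, that is,
  \begin{equation}\label{serve}
    s_i(u,u')=s_i(u,t)+s_i(t,t')+s_i(t',u')\le c .
  \end{equation}
  In particular $s_i(t,t')\le c$. By the choice of $t,t'$ and by
  symmetry, we may assume that $s_i(r,t)\ge1$.

  Now $s_j(r,u)=s_j(r,t)+s_j(t,u)$ for every $j$, so no term of $W(r,u)$
  is smaller than the corresponding term of $W(t,u)$. The $i$th term is
  strictly larger, because $s_i(r,t)\ge1$ and, by~\eqref{serve},
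  $s_i(t,u)$ is still below the cap $c+1$. Hence
  $W(r,u)\ge W(t,u)+1\ge h$.
\end{proof}

Note that every block of $H_h$ lies in one copy of $G$. So if $G$ is
outerplanar, chordal or strongly chordal, then so is $H_h$.

\section{Lower Bounds for Weakly Chordal and Chordal Graphs}\label{weak}

With the linear depth bound, the ``house'' gadgets of~\cite{CDKX} give
the right order of magnitude.

\begin{theorem}\label{outer}
  For every $c$ there are arbitrarily large weakly chordal outerplanar
  graphs for which any collectively $c$-spanning system has at least
  $\frac{1}{c+1}\log_2\frac{n}{2c+2}$ trees, where $n$ is the number of
  vertices.
\end{theorem}

\begin{proof}
  Let $\ell=c+1$. The gadget consists of two paths $r,p_1,\dots,p_\ell$
  and $r,q_1,\dots,q_\ell$ and the edges $p_jq_j$, with terminals
  $p_\ell$ and $q_\ell$. The two paths are the only shortest paths from
  $r$ to the terminals, so their union is the only FC tree. In it the
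  terminals have surplus $2\ell-1>c$. Thus we have an $\infty$-gadget,
  and by Theorem~\ref{main} at least $h/(c+1)$ trees are needed for
  $H_h$. This graph has $n=1+2\ell(2^h-1)\le(2c+2)2^h$ vertices, which
  gives the bound.

  The graph $H_h$ is outerplanar and its induced cycles have length at
  most $4$. The complement of $C_5$ is $C_5$, and the complement of a
  longer cycle has minimum degree at least $3$, so it is not
  outerplanar. Hence $H_h$ is weakly chordal.
\end{proof}

For chordal graphs, the gadgets in~\cite{CDKX} handle $c=2,3$ by using a
clique too large for $d$ trees to occupy with parents. We repeat this
idea on each distance level.

\begin{theorem}\label{chordal}
  For all $c$ and $d$ there is a chordal graph that no $d$ trees
  collectively $c$-span.
\end{theorem}

\begin{proof}
  By Theorem~\ref{main} it suffices to find a chordal $d$-gadget. Let
  $\ell=c+1$ and $m_i=2d^{\ell-i}$ for $1\le i\le\ell$. Start with the
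  vertex $r$ and perform $m_1+\dots+m_\ell$ rounds. In each round, for
  every nonempty clique $Q$ present at its start, attach a new vertex
  adjacent exactly to $Q$. The resulting graph is chordal. All vertices
  other than $r$ are terminals, so the FC trees are the BFS trees.

  The \emph{level} of a vertex is its distance from $r$, which later
  additions do not change. A vertex attached to $Q$ has level one more
  than the least level in $Q$, hence at least the level of each vertex
  of $Q$. So in a BFS tree the parent of a vertex lies in the clique to
  which that vertex was attached.

  Fix $d$ BFS trees. We find cliques $A_1,\dots,A_\ell$, where $A_i$
  consists of $m_i$ vertices of level $i$ and is present after round
  $m_1+\dots+m_i$. For $A_1$, take in round $j$ the vertex attached to
  $r$ and the $j-1$ vertices already taken. Given $A_i$ with $i<\ell$,
  choose the vertices $u_1,\dots,u_{m_{i+1}}$ of $A_{i+1}$ in the next
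  $m_{i+1}$ rounds, as follows. Let $Q_j$ be $A_i$ without the parents
  of $u_1,\dots,u_{j-1}$ in all $d$ trees. Then
  $|Q_j|\ge m_i-d(j-1)>0$. Let $u_j$ be the vertex attached to
  $Q_j\cup\{u_1,\dots,u_{j-1}\}$, which is a clique since
  $Q_1\supseteq\dots\supseteq Q_j$. It has level $i+1$, and its parents
  lie in $Q_j$.

  Thus, in each tree, distinct vertices of $A_{i+1}$ have distinct
  parents in $A_i$. The two vertices of $A_\ell$ are therefore at
  distance $2\ell$ in each tree, and their surplus is $2\ell-1>c$.
\end{proof}

\section{A Lower Bound for Strongly Chordal Graphs}\label{strong}

The gadget and the argument below are those of~\cite{CDKX}, with their
binary hierarchy replaced by a $(d+1)$-ary one.

\begin{theorem}
  For every $d$ there is a strongly chordal graph that no $d$ trees
  collectively $2$-span.
\end{theorem}

\begin{proof}
  Let $R$ be the complete $(d+1)$-ary rooted tree of depth $d$, and let
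  $L(w)$ be the set of leaves in the subtree of a node $w$. Form a
  clique with two vertices $a_x,b_x$ for each leaf $x$ of $R$. Add a
  root $r$ adjacent to all $b_x$ and, for each node $w$, a vertex $q_w$
  adjacent to $a_x$ and $b_x$ for all $x\in L(w)$. All vertices other
  than $r$ are terminals.

  By Farber's theorem~\cite{Farber}, a graph is strongly chordal if its
  vertices can be deleted one by one so that the neighbors of each
  deleted vertex have closed neighborhoods forming a chain under
  inclusion at that moment. Delete the $q_w$, deepest nodes first. When
  $q_w$ is deleted, its neighbors $a_x$ all have the same closed
  neighborhood, and its neighbors $b_x$ have this set together with $r$.
  Then delete $r$, whose neighbors now have equal closed neighborhoods.
  A clique remains, so the gadget is strongly chordal.

  Fix $d$ FC trees. In each of them, every $a_x$ and every $q_w$ has a
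  parent of the form $b_y$, which is a child of $r$. Let $w_0$ be the
  root of $R$. For $j<d$, the vertex $q_{w_j}$ has at most $d$ parents
  in all, so $w_j$ has a child $w_{j+1}$ such that none of these parents
  is a $b_y$ with $y\in L(w_{j+1})$. In each tree, the vertices
  $q_{w_0},\dots,q_{w_d}$ then have pairwise distinct parents. For the
  leaf $x=w_d$, the vertex $a_x$ is adjacent to all $d+1$ of them, and
  in each tree it shares its parent with at most one. So $a_x$ and some
  $q_{w_j}$ are at distance $4$ in all trees, a surplus of $3$. We have
  a $d$-gadget for $c=2$, and Theorem~\ref{main} applies.
\end{proof}

\section{Spanners with High Treewidth}\label{tw}

The next theorem is proved in~\cite{CDKX}; the case $k=2$ goes back
to~\cite{KLM}. From~\cite{CDKX} we take the idea of following a long
chain of cliques to an edge whose ends are farther apart in the spanner.
That proof uses ``snowflakes'', their construction trees, and a system
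of disjoint branches giving a $K_{k+1}$ minor. We replace all of these
by one fixed separator.

\begin{theorem}
  For all $k\ge2$ and $c\ge0$ there is a $k$-tree $G$ with no additive
  $c$-spanner of treewidth at most $k-1$.
\end{theorem}

\begin{proof}
  Let $L=2k(c+2)$. To attach a \emph{fan} to an edge $xy$ of a $k$-tree,
  extend the edge to a $k$-clique $\{x,y,z_{3-k},\dots,z_0\}$, which is
  just $\{x,y\}$ if $k=2$. Then add new vertices
  $z_1,\dots,z_{(k+1)L}$ in turn, joining each to $x$, $y$ and the $k-2$
  preceding $z$ vertices. The result is a $k$-tree. Let $G_0=K_{k+1}$,
  obtain $G_{i+1}$ by attaching a fan to every edge of $G_i$, and put
  $G=G_c$.

  In the fan on $xy$, \emph{mark} the $k+1$ vertices
  $z_L,z_{2L},\dots,z_{(k+1)L}$. Any two of them are at distance more
  than $2(c+1)$ in $G-\{x,y\}$. Indeed, when the fan is completed, give
  its new vertices $z_j$ the number $j$ and all other vertices the
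  number $0$. An edge avoiding $x$ and $y$ changes the number by less
  than $k$, so the distance is at least $L/k$. Later vertices are
  attached to cliques and so create no shortcuts.

  Suppose that $T$ is an additive $c$-spanner of $G$ having a tree
  decomposition with bags of size at most $k$. No bag contains all of
  $G_0$. By the Helly property of subtrees, two vertices of $G_0$ share
  no bag, so their bags lie on opposite sides of some edge of the
  decomposition tree. Let $S$ be the intersection of the two bags of
  this edge. Then $|S|\le k$, and $S$ avoids the two vertices and
  separates them in $T$.

  Call an edge of $G-S$ \emph{split} if its ends lie in different
  components of $T-S$. We claim that, for $0\le i\le c$, the graph $G_i$
  has a split edge $xy$ with $\dist_T(x,y)\ge i+2$. For $i=c$ this
  contradicts the choice of $T$. For $i=0$ we have just found a split
  edge, and a split edge is not an edge of $T$.

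  Let $xy$ be such an edge of $G_i$ with $i<c$, and consider its fan in
  $G_{i+1}$. In $G-\{x,y\}$, each vertex of $S$ is within distance $c+1$
  of at most one marked vertex of this fan. So some marked vertex $z$
  is at distance more than $c+1$ from $S$ in $G-\{x,y\}$. Since $xy$ is
  split, so is one of $zx$ and $zy$, say $zx$. A shortest $z,x$-path in
  $T$ has length at most $c+1$ and meets $S$. By the choice of $z$, it
  must visit $x$ or $y$ before it reaches $S$, and since it ends at $x$,
  it visits $y$. Hence $\dist_T(z,x)\ge1+\dist_T(y,x)\ge i+3$, which
  proves the claim.
\end{proof}

\section{Concluding Remarks}

For fixed $c$, the depth in Theorem~\ref{main} has the best possible
order in $d$. The graphs $H_h$ of Theorem~\ref{outer} are outerplanar
with $O(2^h)$ vertices, so $O(h)$ trees do span them~\cite{DY,GKR}.

Our chordal and strongly chordal gadgets grow with $d$, and for these
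classes we do not obtain a logarithmic bound. Two questions remain:
\begin{itemize}
\item Are $\Omega(\log n)$ trees needed to collectively $c$-span chordal
  graphs, for each fixed $c\ge2$?
\item Are $\Omega(\log n)$ trees needed to collectively $2$-span
  strongly chordal graphs?
\end{itemize}

\begin{thebibliography}{9}

\bibitem{CDKX}
{\sc D.~G. Corneil, F.~F. Dragan, E.~K\"ohler, and Y.~Xiang}, {\em Lower
bounds on collective additive spanners}, arXiv:2504.18508, 2025.

\bibitem{CDKY}
{\sc D.~G. Corneil, F.~F. Dragan, E.~K\"ohler, and C.~Yan}, {\em
Collective tree 1-spanners for interval graphs}, in Proc.\ WG 2005,
pp.~151--162.

\bibitem{DY}
{\sc F.~F. Dragan and C.~Yan}, {\em Collective tree spanners in graphs
with bounded parameters}, Algorithmica, 57 (2010), pp.~22--43.

\bibitem{DYL}
{\sc F.~F. Dragan, C.~Yan, and I.~Lomonosov}, {\em Collective tree
spanners of graphs}, SIAM J. Discrete Math., 20 (2006), pp.~241--260.

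\bibitem{Farber}
{\sc M.~Farber}, {\em Characterizations of strongly chordal graphs},
Discrete Math., 43 (1983), pp.~173--189.

\bibitem{GKR}
{\sc A.~Gupta, A.~Kumar, and R.~Rastogi}, {\em Traveling with a Pez
dispenser (or, routing issues in MPLS)}, SIAM J. Comput., 34 (2005),
pp.~453--474.

\bibitem{KLM}
{\sc D.~Kratsch, H.-O. Le, H.~M\"uller, E.~Prisner, and D.~Wagner}, {\em
Additive tree spanners}, SIAM J. Discrete Math., 17 (2003),
pp.~332--340.

\end{thebibliography}
\end{document}
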